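\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal protocols for slowly driven quantum processes beyond the Lindblad approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Low-dissipation control of an open quantum system is usually designed with a metric computed from an adiabatic Lindblad equation. We derive the metric from the system-bath Hamiltonian and find that the Lindblad result is incorrect at leading order for drives that rotate the energy eigenbasis. For a finite system with nondegenerate levels, coupled to Ohmic-type bosonic baths with small fixed strength $g$, we prove that slow protocols dissipate according to the Green--Kubo tensor and that its geodesics are asymptotically optimal. We then obtain this tensor in closed form, with relative error $O(g^2)$ uniformly over all directions in parameter space, and determine its null directions exactly. For a two-state system in an Ohmic bath, the Lindblad tensor underestimates the friction at transverse field by a factor of at least two. It can also prescribe the highest speed where the true optimum requires the lowest.
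\end{abstract}

\maketitle

\section{Introduction}

A device that is switched between two states in finite time produces entropy, and this loss limits the performance of small engines, memories and annealers. For slow switching the loss is a quadratic functional of the velocity of the control parameters, so the best protocols are geodesics~\cite{SB,SC}. The classical theory is well developed and has been connected to optimal transport~\cite{Zhong}.

Zulkowski and DeWeese~\cite{ZD} carried this idea to open quantum systems. They replaced a system-bath Hamiltonian by the adiabatic, rotating-wave master equation of Ref.~\cite{Albash} and obtained a semidefinite tensor of second order in the coupling $g$. In their example a change of the energy levels has no cost, and they suggested that such null directions are generic.

The standard theory today is that of Scandi and Perarnau-Llobet~\cite{SP}, which builds on Ref.~\cite{CMG}. It assigns a positive definite metric to any thermalizing Lindblad generator and includes the cost of changing populations. Master-equation metrics have since been used to optimize thermal machines~\cite{Abiuso,Alonso} and to bound dissipation by the quantum metric~\cite{Esin}. Reference~\cite{Esin} notes that anisotropic and diabatic corrections to the dissipator may matter, and leaves them open.

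Less is known about the underlying Hamiltonian problem. Linear response gives a formal Green--Kubo expression for the friction~\cite{Campisi,Ludovico}, and the metric has been computed at any coupling for a noninteracting fermionic level~\cite{Rolandi}. Rigorous isothermal theorems show that a slowly driven system follows its instantaneous equilibrium state~\cite{ASF}.

There is reason to doubt that the two problems have the same metric. The dissipation caused by rotating the eigenbasis is itself a correction of order $g^2$ to the adiabatic response, and the adiabatic and rotating-wave approximations discard terms of that order. Related failures of the rotating-wave approximation are known in adiabatic pumping~\cite{Pekola}.

In this paper we solve the Hamiltonian problem at weak coupling. We first prove the Green--Kubo law with a remainder estimate, together with a lower bound that holds for all protocols of bounded rescaled speed. Our main result, Eq.~\eqref{z0}, is a closed formula for the tensor with relative error $O(g^2)$ in every direction. It agrees to leading order with the Lindblad metric for changes of the energies, and disagrees for rotations. It also identifies all null directions. We then find the optimal protocol for the two-state model of Ref.~\cite{ZD}.

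Several of our tools are borrowed. The auxiliary dynamics below is a Fock-space form of the hierarchical equations of motion~\cite{Tanimura}, built with the complex translation of Jak\v{s}i\'c and Pillet~\cite{JP}. Generators with different parameters on the two sides of the density matrix, and their gauge freedom, come from quantum estimation theory~\cite{GM,GK}. Trading a rotation for a torque on the coupling is familiar from magnetic damping~\cite{Kambersky}.

\section{The microscopic quantum tensor}

We set $\hbar=1$. A $d$-level system is coupled to finitely many independent oscillator baths, all at inverse temperature $\beta$:
\begin{equation}
H_{\rm tot}(\lambda)=H(\lambda)+H_B+g\sum_\alpha A_\alpha\otimes B_\alpha .
\end{equation}
The $A_\alpha$ are fixed Hermitian matrices, and $B_\alpha$ is linear in the oscillators of bath $\alpha$. The baths enter through
\begin{equation}
C_\alpha(t)=\langle B_\alpha(t)B_\alpha\rangle=\int\frac{d\omega}{2\pi}\gamma_\alpha(\omega)e^{-i\omega t},\qquad
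\int_0^\infty dt\,C_\alpha(t)e^{i\omega t}=\tfrac12\gamma_\alpha(\omega)+iS_\alpha(\omega),
\end{equation}
with $S_\alpha$ real. They are understood as limits of finite baths, as explained in the Appendix. The letter $c$ denotes positive constants that may change from line to line. We make two assumptions.

(i) Each $\gamma_\alpha$ is positive on the real axis and obeys $\gamma_\alpha(-\omega)=e^{-\beta\omega}\gamma_\alpha(\omega)$. It is analytic near a strip $|\im\omega|\le\nu$, where $|\gamma_\alpha(\omega)|\le c/(1+|\omega|^2)$. An example is the Ohmic spectrum
\begin{equation}\label{ohm}
\gamma(\omega)=\frac{2\eta\,\omega\,e^{-\omega^2/\omega_c^2}}{1-e^{-\beta\omega}} .
\end{equation}

(ii) The controls range over a compact convex set $\mathcal M$, near which $H(\lambda)$ is smooth. On $\mathcal M$ the eigenvalues $\epsilon_a$ of $H$ are simple. The graph that joins $a$ to $b$ whenever some $A_{\alpha,ab}=\langle a|A_\alpha|b\rangle$ is nonzero is connected. These conditions persist on a slightly larger compact set.

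A protocol $\Lambda$ is a twice continuously differentiable path $\lambda(s)$ in $\mathcal M$ with prescribed endpoints, where $s=t/\tau\in[0,1]$. The total system starts in equilibrium at $\lambda(0)$. Its entropy production is
\begin{equation}
\Sigma=\beta(W-\Delta\Phi),\qquad W=\int_0^\tau dt\,\Big\langle\frac{dH}{dt}\Big\rangle,\qquad
\Phi=-\beta^{-1}\ln\frac{Z_{\rm tot}}{Z_B}.
\end{equation}
For finite baths $\Sigma$ is the relative entropy of the final total state with respect to the final Gibbs state, so $\Sigma\ge0$. In the Lindblad model, the analogous quantity differs from the information entropy of Ref.~\cite{ZD} by the final relative entropy of the system, which is $O(\tau^{-2})$.

For a direction $v$, let $F=v^\mu\partial_\mu H$ and $\delta F=F-\langle F\rangle$. Let $\Psi(t)=\langle\delta F(t)\delta F\rangle$ be the equilibrium correlation function under $H_{\rm tot}(\lambda)$, and define
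\begin{equation}\label{GK}
\zeta_\lambda(v)=\frac{\beta^2}{2}\int_{-\infty}^\infty dt\,\Psi(t),\qquad
\mathcal E[\Lambda]=\int_0^1ds\,\zeta_{\lambda(s)}(\lambda'(s)),\qquad
\mathcal E_*=\inf_\Lambda\mathcal E[\Lambda].
\end{equation}
Thus $\mathcal E_*$ is the squared geodesic distance between the endpoints.

\medskip\noindent\textbf{Theorem 1.} \emph{There is $g_0>0$ such that, for each fixed $0<g\le g_0$, the function $\Psi$ decays exponentially and the following hold as $\tau\to\infty$.}

\emph{(a) For every protocol, $\Sigma=\mathcal E[\Lambda]/\tau+O(\tau^{-2})$.}

\emph{(b) Given $v_{\max}$, all protocols with $|\lambda'|\le v_{\max}$ satisfy $\Sigma\ge\mathcal E_*/\tau-c\,\tau^{-3/2}$. They may depend on $\tau$ and have arbitrarily large acceleration.}
\medskip

The proof rests on an exact rewriting of the dynamics. For $0\le\sigma\le\beta$ put
\begin{equation}
k_*(u)=(1+u^2)^{-1/2},\qquad
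k_{\alpha,\sigma}(u)=\frac{\gamma_\alpha(u-i\nu)\,e^{-\sigma(u-i\nu)}}{2\pi\,k_*(u)} .
\end{equation}
Since $|\gamma_\alpha(\omega)e^{-\sigma\omega}|\le\max|\gamma_\alpha(\pm\omega)|$, these functions are bounded in $L^2(\mathbb R)$. Shifting the frequency contour gives
\begin{equation}\label{rep}
C_\alpha(t-i\sigma)=\int du\,k_*(u)\,e^{-(\nu+iu)t}\,k_{\alpha,\sigma}(u),\qquad t\ge0 .
\end{equation}

Take the bosonic Fock space over one copy of $L^2(\mathbb R)$ per bath, with vacuum $\Omega$ and number operator $N$. Let $D$ be the second quantization of multiplication by $\nu+iu$, a normal operator with real part $\nu N$. In copy $\alpha$, let $\hat a_\alpha$ annihilate $k_*$ and let $\hat b^\dagger_{\alpha,\sigma}$ create $k_{\alpha,\sigma}$. Let $\mathcal X$ be the tensor product of this Fock space with the $d\times d$ matrices, which carry the Hilbert--Schmidt norm. Superscripts $L$ and $R$ denote left and right multiplication. Define
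\begin{align}
G(\lambda)&=-i(H^L-H^R)-D+gV,\\
V&=-i\sum_\alpha\big[(A_\alpha^L-A_\alpha^R)\,\hat a_\alpha+A_\alpha^L\,\hat b^\dagger_{\alpha,0}-A_\alpha^R\,\hat b^\dagger_{\alpha,\beta}\big].
\end{align}
The functional $\tr(X\otimes\psi)=\Tr X\,\langle\Omega,\psi\rangle$ satisfies $\tr Gx=0$, so its kernel $\mathcal X_0$ is invariant. Write $U(t,t')$ for the propagator of $G$ along a protocol. The next two facts are proved in the Appendix.

\medskip\noindent\textbf{Lemma 1.} \emph{There is $x_{\rm eq}\in\mathcal X$ such that, for system operators $Y,Y'$ and $t\ge t'\ge0$,}
\begin{equation}\label{regress}
\langle Y(t)Y'(t')\rangle=\tr\,Y^LU(t,t')Y'^LU(t',0)\,x_{\rm eq}.
\end{equation}
\emph{Replacing $Y'^L$ by $Y'^R$ gives $\langle Y'(t')Y(t)\rangle$.}

\medskip\noindent\textbf{Lemma 2.} \emph{There is $g_0>0$ such that, for $0<g\le g_0$, one has $\|e^{tG(\lambda)}\|\le ce^{-\kappa t}$ on $\mathcal X_0$. The constants $c,\kappa>0$ depend on $g$ but not on $\lambda$.}
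\medskip

\emph{Proof of Theorem 1.} By Lemma 2, $G$ has a bounded inverse on $\mathcal X_0$. With $x_1=d^{-1}\mathbf 1\otimes\Omega$, the vector $\xi(\lambda)=x_1-G^{-1}(Gx_1)$ is smooth in $\lambda$ and obeys $G\xi=0$ and $\tr\xi=1$. Moreover $e^{tG}x\to(\tr x)\,\xi$. Holding the controls fixed before the protocol does not change the physical state, so we may replace $x_{\rm eq}$ by $\xi(\lambda(0))$. It follows that $\tr F^L\xi=v^\mu\partial_\mu\Phi$ and, for $t\ge0$,
\begin{equation}\label{Psi}
\Psi(t)=\tr F^Le^{tG}\delta F^L\xi,\qquad \Psi(-t)=\tr F^Le^{tG}\delta F^R\xi .
\end{equation}
Both $\delta F^L\xi$ and $\delta F^R\xi$ lie in $\mathcal X_0$, so $\Psi$ decays exponentially.

The propagator also decays on $\mathcal X_0$ when $\tau$ is large. Indeed, choose $t_1$ with $ce^{-\kappa t_1}\le1/4$. Since $G$ depends on $\lambda$ only through a bounded term, $U(t+t_1,t)$ differs from the frozen semigroup by $O(1/\tau)$. Its norm is therefore at most $1/2$. This argument uses only a bound on $|\lambda'|$.

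Let $x_t=U(t,0)\xi(\lambda(0))$ and $r=x_t-\xi-\tau^{-1}G^{-1}\xi'$, where primes denote $d/ds$. Then
\begin{equation}
\frac{dr}{dt}=Gr-\tau^{-2}(G^{-1}\xi')' ,
\end{equation}
so $\|r\|\le c(\tau^{-1}e^{-\kappa't}+\tau^{-2})$ for some $\kappa'>0$. With $F=H'$ this gives
\begin{equation}
W-\Delta\Phi=\frac1\tau\int_0^1ds\,\tr F^LG^{-1}\xi'+O(\tau^{-2}).
\end{equation}
Differentiating $G\xi=0$ yields $G\xi'=i(F^L-F^R)\xi$. On $\mathcal X_0$ we have $G^{-2}=\int_0^\infty t\,e^{tG}dt$. Equation~\eqref{Psi} therefore implies
\begin{equation}
\tr F^LG^{-1}\xi'=i\int_{-\infty}^\infty dt\,t\,\Psi(t)=\frac{d\hat\Psi}{d\omega}(0),\qquad
\hat\Psi(\omega)=\int dt\,e^{i\omega t}\Psi(t).
\end{equation}
For finite baths $\hat\Psi$ is a positive measure obeying $\hat\Psi(-\omega)=e^{-\beta\omega}\hat\Psi(\omega)$. Pointwise convergence of $\Psi$ implies weak convergence of these measures, so both properties survive the limit. Hence $\zeta\ge0$ and $\frac{d\hat\Psi}{d\omega}(0)=\beta\hat\Psi(0)/2$. This proves (a).

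For (b), Duhamel's formula for $x_t-\xi$ gives the exact expression
\begin{equation}\label{double}
\Sigma=-\beta\int_0^\tau dt\int_0^tdt'\,\frac{d\lambda^\mu}{dt}\frac{d\lambda^{\mu'}}{dt'}\,
\tr\,(\partial_\mu H)^L_{t}\,U(t,t')\,(\partial_{\mu'}\xi)_{t'} .
\end{equation}
Cut $[0,\tau]$ into $\lceil\sqrt\tau\rceil$ blocks of equal length $T$. The kernel decays exponentially and the velocities are $O(1/\tau)$. Pairs of times in different blocks therefore contribute $O(\tau^{-2})$ per block. Freezing $\lambda$ in the kernel at the start of a block changes that block's contribution by $O(T^2\tau^{-3})=O(\tau^{-2})$.

Let $\mathcal B$ be the symmetric bilinear form on velocity histories defined by one frozen block. It is nonnegative, because a protocol on that block with velocity $\varepsilon v(t)$ has $0\le\Sigma=\varepsilon^2\mathcal B(v,v)+O(\varepsilon^3)$. Take $v=d\lambda/dt$, and let $\bar v$ be its mean over the block. By the calculation in (a), the time integral of the frozen kernel has quadratic form $\zeta$. Hence
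\begin{equation}
\mathcal B(v,v)\ge2\mathcal B(v,\bar v)-\mathcal B(\bar v,\bar v)=T\zeta(\bar v)+O(\tau^{-2}).
\end{equation}
Summing over blocks gives $\Sigma\ge\mathcal E[\Lambda_{\rm p}]/\tau-c\tau^{-3/2}$, where $\Lambda_{\rm p}$ is the polygon through the block endpoints. This polygon lies in $\mathcal M$, and rounding its corners shows that $\mathcal E[\Lambda_{\rm p}]\ge\mathcal E_*$. $\square$

\medskip
We now evaluate $\zeta$. Let $p_a$ be the Gibbs weights of $H$, and let a dot denote the derivative along $v$. Decompose
\begin{equation}
F={\rm diag}(\dot\epsilon_a)-i[K,H],\qquad K_{ab}=\frac{iF_{ab}}{\epsilon_b-\epsilon_a}\quad(a\ne b),\qquad K_{aa}=0 .
\end{equation}
Seen from the moving eigenbasis, the coupling operators have velocity $\dot A_\alpha=i[K,A_\alpha]$. A change of the phases of the eigenvectors adds $i[\chi,A_\alpha]$, with $\chi$ real and diagonal. We introduce a golden-rule norm, the equilibrium fluxes, and the Lamb-shifted levels:
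\begin{align}
\|Y\|_\gamma^2&=\frac12\sum_{\alpha,a,b}p_b\,\gamma_\alpha(\epsilon_b-\epsilon_a)\,|Y_{\alpha,ab}|^2,\\
w_{ab}&=\sum_\alpha p_b\,\gamma_\alpha(\epsilon_b-\epsilon_a)\,|A_{\alpha,ab}|^2=w_{ba},\\
\tilde\epsilon_b&=\epsilon_b+g^2\sum_{\alpha,a}S_\alpha(\epsilon_b-\epsilon_a)\,|A_{\alpha,ab}|^2 .
\end{align}
The graph Laplacian $(\Theta x)_a=\sum_bw_{ab}(x_a-x_b)$ is invertible on vectors whose entries sum to zero. One such vector is
\begin{equation}
q_a=-\beta p_a\Big(\dot{\tilde\epsilon}_a-\sum_bp_b\dot{\tilde\epsilon}_b\Big),
\end{equation}
the rate at which the Lamb-shifted levels move the populations. Define
\begin{equation}\label{z0}
\boxed{\;\zeta_0(v)=\frac1{g^2}\,q\cdot\Theta^{-1}q+g^2\beta^2\min_\chi\big\|\dot A+i[\chi,A]\big\|_\gamma^2\;}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{After decreasing $g_0$ if necessary, there is a constant $c$ such that}
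\begin{equation}\label{main}
|\zeta(v)-\zeta_0(v)|\le c\,g^2\,\zeta_0(v)
\end{equation}
\emph{for all $\lambda\in\mathcal M$, all $v$ and all $0<g\le g_0$. Moreover, $\zeta(v)=0$ if and only if $F$ is a multiple of the identity plus $i[H,K_0]$, where $K_0$ is Hermitian and commutes with every $A_\alpha$.}
\medskip

\emph{Proof.} Both $\zeta$ and $\zeta_0$ are nonnegative quadratic forms in $F$. We first remove their null directions. If $K_0$ commutes with every $A_\alpha$, then $F=i[H,K_0]$ is the time derivative of $K_0$ under $H_{\rm tot}$. Its spectrum $\hat\Psi$ is $\omega^2$ times that of $K_0$, so $\zeta=0$. For this $F$ the energies are constant and $\dot A$ is a pure change of phases, so $\zeta_0=0$ as well. Multiples of the identity are also null for both forms.

Adding a null vector does not change a nonnegative quadratic form. We may therefore assume that $\sum_ap_a\dot\epsilon_a=0$. We may also assume that $K$ is Hilbert--Schmidt orthogonal to the space $\mathcal K$ spanned by the real diagonal matrices and the Hermitian matrices commuting with every $A_\alpha$.

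Write $\dot\epsilon=g^2e$ and set
\begin{equation}
f_b=e_b+2\sum_{\alpha,a}S_\alpha(\epsilon_b-\epsilon_a)\re\big(\dot A_{\alpha,ab}\overline{A_{\alpha,ab}}\big),\qquad
u_a=p_a\Big(f_a-\sum_bp_bf_b\Big).
\end{equation}
Since $\dot{\tilde\epsilon}=g^2f+O(g^4|e|)$,
\begin{equation}\label{Q}
\zeta_0=g^2\beta^2\big[Q+O(g^2)(|e|^2+\|K\|^2)\big],\qquad
Q=u\cdot\Theta^{-1}u+\min_\chi\|\dot A+i[\chi,A]\|_\gamma^2 .
\end{equation}
The minimum vanishes only for $K\in\mathcal K$. By connectivity, the only diagonal matrices commuting with every $A_\alpha$ are multiples of the identity. Hence $\mathcal K$ and the space of commutators $i[\chi,A]$ have constant dimension and vary continuously with $\lambda$. By compactness the minimum is at least $c\|K\|^2$. Because $|e|\le c(|u|+\|K\|)$, we obtain $Q\ge c(|e|^2+\|K\|^2)$. By homogeneity, both claims of the theorem will follow once we show that
\begin{equation}\label{goal}
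\zeta=g^2\beta^2[Q+O(g^2)]\qquad\text{uniformly for }|e|,\|K\|\le1 .
\end{equation}

To this end we express $\zeta$ through an eigenvalue. In the rest of this proof $s$ is a small auxiliary parameter. Put
\begin{equation}
H_s=e^{-isK}(H+sg^2e)e^{isK},\qquad G_s=G-i(H_s-H)^L ,
\end{equation}
so that $dH_s/ds=F$ at $s=0$. By Lemma 2, zero is a simple isolated eigenvalue of $G$. It continues to an analytic eigenvalue $z(s)$ of $G_s$~\cite{Kato}. The coefficient of $s^2$ in $z(s)$ is
\begin{equation}
z_2=-\frac i2\Big\langle\frac{d^2H_s}{ds^2}\Big|_{s=0}\Big\rangle+\tr F^LG^{-1}\delta F^L\xi .
\end{equation}
The first term is imaginary, and the second equals $-\int_0^\infty\Psi\,dt$. Hence $\zeta=-\beta^2\re z_2$.

Now conjugate $G_s$ by $(e^{isK})^L$, which preserves eigenvalues. The result has the form of $G$, with $H^L$ replaced by $(H+sg^2e)^L$ and $A_\alpha^L$ replaced by $(A^s_\alpha)^L$, where $A^s_\alpha=e^{isK}A_\alpha e^{-isK}$. Write it as $G^0_s+gV_s$. The rotation now appears only in the coupling term.

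Let $\Pi$ project onto the $d$ vectors $|a\rangle\langle a|\otimes\Omega$. The operator $G_s^0$ is normal and commutes with $N$ and $\Pi$. The levels are simple and $\re D=\nu N$. So for small $z$ and $g$, and complex $|s|\le1$,
\begin{equation}
\|V_s(z-G^0_s)^{-1}(1-\Pi)\|\le c .
\end{equation}
The Schur complement onto the range of $\Pi$ is therefore given by a uniformly convergent Neumann series. Only even powers of $g$ occur, because $V_s$ changes $N$ by one. The term with two factors of $V_s$ is $g^2$ times the population block of
\begin{equation}\label{Born}
R_s(z)=-\sum_\alpha\int_0^\infty dt\,e^{-zt}\,\big[(A^s_\alpha)^L-A_\alpha^R\big]\,e^{-it(H^L-H^R)}\big[C_\alpha(t)(A^s_\alpha)^L-C_\alpha(-t)A_\alpha^R\big],
\end{equation}
up to an $O(g^4)$ error from the shift $sg^2e$. With $z=g^2y$ and $|y|\le1$, the eigenvalue equation becomes
\begin{equation}\label{det}
\det\big[y-M(s)+O(g^2)\big]=0,\qquad M(s)=-is\,{\rm diag}(e)+\Pi R_s(0)\Pi .
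\end{equation}
The remainder is analytic in $s$ and $y$, with uniform bounds.

The matrix $M(0)$ is the Pauli rate matrix. It has a simple eigenvalue zero, separated from the others uniformly in $\lambda$. By Rouch\'e's theorem, Eq.~\eqref{det} has a unique root near zero for $s$ in a fixed complex disc and small $g$. This root is analytic in $s$ and lies within $O(g^2)$ of the corresponding eigenvalue of $M(s)$. For sufficiently small $s$ it equals $z(s)/g^2$. Cauchy's estimate now gives
\begin{equation}\label{y2}
\zeta=-g^2\beta^2\,[\re y_2+O(g^2)],
\end{equation}
where $y_2$ is the coefficient of $s^2$ in that eigenvalue of $M(s)$.

It remains to compute $y_2$. For real $s$, Eq.~\eqref{Born} gives
\begin{align}
M(s)_{ab}={}&\sum_\alpha\gamma_\alpha(\epsilon_b-\epsilon_a)A^s_{\alpha,ab}\overline{A_{\alpha,ab}}
-\frac{\delta_{ab}}2\sum_{\alpha,a'}\gamma_\alpha(\epsilon_b-\epsilon_{a'})\big(|A^s_{\alpha,a'b}|^2+|A_{\alpha,a'b}|^2\big)\nonumber\\
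&-i\delta_{ab}\Big[se_b+\sum_{\alpha,a'}S_\alpha(\epsilon_b-\epsilon_{a'})\big(|A^s_{\alpha,a'b}|^2-|A_{\alpha,a'b}|^2\big)\Big].
\end{align}
The last bracket is $sf_b+O(s^2)$. Expand $M(s)=M_0+sM_1+s^2M_2+\cdots$. We have $(M_0)_{ab}\,p_b=-\Theta_{ab}$, so the right and left null vectors of $M_0$ are $p$ and $(1,\dots,1)$. Completing the square gives $\re\sum_{ab}M(s)_{ab}\,p_b=-\|A^s-A\|_\gamma^2$. Thus $M_2$ contributes $-\|\dot A\|_\gamma^2$ to $\re y_2$.

For the contribution of $M_1$, define
\begin{equation}
m_{ab}=\sum_\alpha p_b\,\gamma_\alpha(\epsilon_b-\epsilon_a)\,\dot A_{\alpha,ab}\overline{A_{\alpha,ab}},\qquad j_a=\sum_b\im m_{ab}.
\end{equation}
Detailed balance makes $m$ Hermitian, so $\sum_aj_a=0$. Also
\begin{equation}
(M_1)_{ab}\,p_b=m_{ab}-\delta_{ab}\Big(\sum_{a'}\re m_{a'b}+if_bp_b\Big).
\end{equation}
The first-order eigenvalue is therefore $y_1=-i\sum_bp_bf_b$. The matrix with entries $(M_1-y_1)_{ab}\,p_b$ has row sums $-i(u-j)$ and column sums $-i(u+j)$. Second-order perturbation theory then adds $-(u+j)\cdot\Theta^{-1}(u-j)$ to $y_2$, and we find
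\begin{equation}
-\re y_2=u\cdot\Theta^{-1}u+\|\dot A\|_\gamma^2-j\cdot\Theta^{-1}j .
\end{equation}
Finally,
\begin{equation}
\|\dot A+i[\chi,A]\|_\gamma^2=\|\dot A\|_\gamma^2+2\chi\cdot j+\chi\cdot\Theta\chi ,
\end{equation}
whose minimum over $\chi$ is $\|\dot A\|_\gamma^2-j\cdot\Theta^{-1}j$. Hence $-\re y_2=Q$, and Eq.~\eqref{y2} proves Eq.~\eqref{goal}. $\square$

\medskip
The two theorems together solve the optimization problem. A protocol that minimizes $\int\zeta_0\,ds$ has $\mathcal E\le(1+O(g^2))\,\mathcal E_*$, for any family of controls satisfying (ii) and any endpoints. The relative form of Eq.~\eqref{main} is essential here. The two terms of Eq.~\eqref{z0} differ by a factor $g^4$, so an additive error estimate adapted to the first would swamp the second.

Theorem 2 also settles the question of null directions for the Hamiltonian model. A direction that changes a level spacing is never null. With a single coupling operator, the matrices commuting with it supply at least $d-1$ nontrivial null directions in the space of Hamiltonians. If the $A_\alpha$ generate all $d\times d$ matrices, there are none.

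\section{Two-state model system}

Consider one bath, with $A=\sigma_z$ and
\begin{equation}
H=\frac\omega2\big(\sin\theta\cos\varphi\,\sigma_x+\sin\theta\sin\varphi\,\sigma_y+\cos\theta\,\sigma_z\big).
\end{equation}
At fixed $\varphi$ this is the model of Ref.~\cite{ZD}. We let the controls range over a box with $\omega>0$ and $\theta_0\le\theta\le\pi-\theta_0$, where $0<\theta_0<\pi/2$. The poles are excluded because the system does not thermalize there.

With suitable phases, $A_{\pm\pm}=\pm\cos\theta$ and $A_{+-}=\sin\theta$ in the energy eigenbasis. These entries are real, so $j=0$ and no further minimization over phases is needed. Put
\begin{equation}
w=p_+\gamma(\omega),\qquad \delta=S(\omega)-S(-\omega),\qquad \tilde\omega=\omega+g^2\delta\sin^2\theta .
\end{equation}
Equation~\eqref{z0} becomes
\begin{equation}\label{qubit}
\frac{\zeta_0}{\beta^2}=\frac{(p_+p_-)^2}{g^2w\sin^2\theta}\,\dot{\tilde\omega}^2+g^2\sigma(\theta)^2\,\dot\theta^2,\qquad
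\sigma(\theta)^2=\tfrac12\gamma(0)\sin^2\theta+w\cos^2\theta .
\end{equation}

For comparison we evaluate the metric of Ref.~\cite{SP} on the adiabatic Lindblad generator, at fixed $\omega$. The coherence decays at the rate $g^2\Gamma_2$, where
\begin{equation}
\Gamma_2=2\gamma(0)\cos^2\theta+\tfrac12[\gamma(\omega)+\gamma(-\omega)]\sin^2\theta .
\end{equation}
Its Kubo--Mori weight is $\tanh(\beta\omega/2)/\beta\omega$, and $|F_{+-}|^2=\omega^2(\dot\theta^2+\sin^2\theta\,\dot\varphi^2)/4$. The metric is $2\beta^2|F_{+-}|^2$ times this weight times $\re(g^2\Gamma_2+i\omega)^{-1}$. To leading order,
\begin{equation}\label{lind}
\frac{\zeta_{\rm L}}{\beta^2}=g^2\,\frac{\tanh(\beta\omega/2)}{\beta\omega}\Big[\gamma(0)\cos^2\theta+\frac{\gamma(\omega)+\gamma(-\omega)}4\sin^2\theta\Big]\big(\dot\theta^2+\sin^2\theta\,\dot\varphi^2\big).
\end{equation}
For $\beta=1$, the $\dot\theta^2$ term is exactly the tensor found in Ref.~\cite{ZD}.

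Equations~\eqref{qubit} and~\eqref{lind} differ in three ways. Rotation about the coupling axis is free at order $1/\tau$, although $\zeta_{\rm L}$ charges for it. The zero-frequency and resonant noise exchange their angular factors. And a rotation at fixed $\omega$ changes the Lamb shift, which moves the populations at a cost of the same order $g^2$.

For the Ohmic bath~\eqref{ohm} at $\theta=\pi/2$, the leading $\dot\theta^2$ coefficients are
\begin{equation}
\zeta=g^2\beta\eta,\qquad \zeta_{\rm L}=\tfrac12\,g^2\beta\eta\,e^{-\omega^2/\omega_c^2}.
\end{equation}
Their ratio $2e^{\omega^2/\omega_c^2}$ is independent of temperature and does not approach one as $g\to0$. The first value is consistent with the weak-coupling form of the zero-temperature Shiba relation~\cite{SW}.

An independent check is provided by white noise at infinite temperature, for which $\gamma$ is constant. This case lies outside assumption (i), but its Bloch equation is exact:
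\begin{equation}
\frac{d\mathbf r}{dt}=\omega\,\mathbf n\times\mathbf r-2g^2\gamma\,(r_x,r_y,0),\qquad \mathbf n=(\sin\theta,0,\cos\theta).
\end{equation}
The solution starting from $\partial_\theta\mathbf n$ has time integral $(0,\,1/\omega,\,-2g^2\gamma/(\omega^2\sin\theta))$, as substitution confirms. Projecting on $\partial_\theta\mathbf n$ and multiplying by $\omega^2/4$ gives $\zeta/\beta^2=g^2\gamma\,\dot\theta^2/2$. This agrees with Eq.~\eqref{qubit}, where now $w=\gamma/2$ and $\delta=0$. Equation~\eqref{lind} gives a result smaller by the factor $1-\tfrac12\sin^2\theta$.

We now optimize a rotation from $(\omega_0,\theta_0)$ to $(\omega_0,\pi-\theta_0)$, with $\omega_0$ in the interior of its range. Both endpoints have the same $\tilde\omega$. Any protocol of cost $O(g^2)$ has $\int\dot{\tilde\omega}^2ds=O(g^4)$, so $\omega$ stays within $O(g^2)$ of $\omega_0$. We may therefore evaluate $\sigma$ at $\omega_0$. Dropping the first term of Eq.~\eqref{qubit} and applying the Cauchy--Schwarz inequality gives the lower bound $g^2\beta^2(\int\sigma\,d\theta)^2$, up to relative error $O(g^2)$. To the same accuracy, this bound is attained by
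\begin{equation}\label{protocol}
\frac{d\theta}{dt}\propto\frac1{\sigma(\theta)},\qquad
\omega=\omega_0+g^2\delta(\omega_0)\,(\sin^2\theta_0-\sin^2\theta).
\end{equation}
The optimal entropy production is thus $\mathcal E_*/\tau$ to leading order in $1/\tau$, with
\begin{equation}\label{opt}
\mathcal E_*=2g^2\beta^2\gamma(0)\,E\Big(\frac\pi2-\theta_0\,\Big|\,1-\frac{2w}{\gamma(0)}\Big)^2\,[1+O(g^2)].
\end{equation}
Here $E(\psi|m)=\int_0^\psi(1-m\sin^2x)^{1/2}dx$ is the incomplete elliptic integral of the second kind.

If $\omega$ is held fixed instead, Eq.~\eqref{opt} holds with $w$ replaced by $w+4(p_+p_-\delta)^2/w$. Whenever $\delta\ne0$, the $O(g^2)$ modulation in Eq.~\eqref{protocol} therefore saves a finite fraction of the dissipation, however small $g$ is.

The Lindblad tensor can also give the wrong schedule. For the Ohmic bath,
\begin{equation}
\frac{2w}{\gamma(0)}=\frac{\beta\omega}{\sinh\beta\omega}\,e^{-\omega^2/\omega_c^2}<1,
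\end{equation}
so the protocol~\eqref{protocol} is slowest at $\theta=\pi/2$. The protocol obtained from Eq.~\eqref{lind} is fastest at that point whenever $\gamma(\omega)+\gamma(-\omega)<4\gamma(0)$. This includes all $\beta\omega\le3$.

\section{Conclusion}

We have derived the thermodynamic metric of a weakly coupled quantum system directly from its Hamiltonian, with controlled errors. It has two parts. One is the cost of transporting populations between Lamb-shifted levels. The other is the cost of moving the coupling operators relative to the energy eigenbasis. The formula needs only the levels, matrix elements and bath spectra that already enter the Lindblad equation, yet it differs from the Lindblad metric at leading order for rotations of the eigenbasis.

The results have definite limits. We take $\tau\to\infty$ at fixed $g$, and we have not estimated $g_0$ or the dependence of the finite-$\tau$ remainders on $g$. Optimality is proved among protocols with speed $O(1/\tau)$. Level crossings, baths with $\gamma(0)=0$, and jumps of the controls remain to be treated.

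\section{Appendix}

\emph{Proof of Lemma 1.} The standard bounds on creation and annihilation operators give
\begin{equation}\label{Nbound}
\|Vx\|\le c\|(N+1)^{1/2}x\|,\qquad |\langle x,Vx\rangle|\le c\|x\|\,\|N^{1/2}x\| .
\end{equation}
Since $\re D=\nu N$, it follows that $\re\langle x,Gx\rangle\le cg^2\|x\|^2$ on the domain of $D$. Let $G^0=G-gV$. Then $\|V(z-G^0)^{-1}\|\to0$ as $z\to+\infty$, so $z-G$ is onto for large $z$. By the Lumer--Phillips theorem~\cite{EN}, $G$ generates a strongly continuous semigroup. A protocol adds a bounded, differentiable term, so $U$ exists. On vectors of finite particle number, $U$ is the sum of its Dyson series in $gV$, because Eq.~\eqref{Nbound} bounds the $n$th Duhamel remainder by $c^n/\sqrt{n!}$.

Now take finite baths, and expand both the real-time evolution and $e^{-\beta H_{\rm tot}}$ in $g$. By Wick's theorem, a term of even order $n$ is a sum over at most $(n-1)!!$ pairings, integrated over a region of volume at most $c^n/n!$. Odd orders vanish. The series therefore converge uniformly for bounded times. They have a limit whenever the functions $C_\alpha(t-i\sigma)$, $0\le\sigma\le\beta$, converge locally uniformly. This defines the infinite-bath limit. Stationarity of equilibrium, the identity $\partial_\mu\Phi=\langle\partial_\mu H\rangle$ and the inequality $\Sigma\ge0$ all pass to the limit.

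Consider a Wick pair whose later member acts at real time $t$. If the earlier member acts at real time $t'$ on the left of the density matrix, the pair equals $C_\alpha(t-t')$. If it acts on the right, the pair equals $C_\alpha(t'-t)=C_\alpha(t-t'-i\beta)$. If it comes from the initial state, in the position $e^{-\sigma H_B}B_\alpha e^{-(\beta-\sigma)H_B}$, the pair equals $C_\alpha(t-i\sigma)$. In no case does the side of the later member matter.

By Eq.~\eqref{rep}, the real-time pairs are reproduced by evolving with $e^{-tD}$ and replacing $B_\alpha$ by $\hat a_\alpha+\hat b^\dagger_{\alpha,0}$ on the left and by $\hat a_\alpha+\hat b^\dagger_{\alpha,\beta}$ on the right. This is the definition of $V$. The remaining pairs are reproduced by the initial vector
\begin{equation}
x_{\rm eq}=\frac{Z_B}{Z_{\rm tot}}\sum_{n\ge0}(-g)^n\sum_{\alpha_1\dots\alpha_n}\int_{0<\sigma_1<\dots<\sigma_n<\beta}
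e^{-\sigma_1H}A_{\alpha_1}e^{-(\sigma_2-\sigma_1)H}\cdots A_{\alpha_n}e^{-(\beta-\sigma_n)H}\otimes\psi_n .
\end{equation}
Here $\psi_n$ is a sum over partial pairings of $\{1,\dots,n\}$. A pair $k<l$ contributes $\delta_{\alpha_k\alpha_l}C_{\alpha_k}(-i(\sigma_l-\sigma_k))$. An unpaired index $k$ contributes $\hat b^\dagger_{\alpha_k,\sigma_k}$, and the product acts on $\Omega$. Counting partial pairings gives
\begin{equation}
\|\psi_n\|\le c^n\sum_{k\le n/2}\frac{n!}{2^k\,k!\,\sqrt{(n-2k)!}}\le(n+1)(\sqrt2\,c)^n\sqrt{n!},
\end{equation}
so the series for $x_{\rm eq}$ converges. The expansions of the two sides of Eq.~\eqref{regress} converge absolutely and agree term by term. $\square$

\medskip
\emph{Proof of Lemma 2.} On the subspace $N\ge1$ we have $\|V(z-G^0)^{-1}\|\le c$ for all $\re z\ge0$. For small $g$, the corresponding block of $z-G$ thus has a uniformly bounded inverse. The Schur complement on $N=0$ is
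\begin{equation}\label{schur}
z+i(H^L-H^R)-g^2R(z),\qquad R(z)=R_0(z)+O(g^2),
\end{equation}
where $R_0$ is Eq.~\eqref{Born} at $s=0$. The map $R(z)$ is uniformly bounded and has traceless range. We claim that, for small $g$, the operator~\eqref{schur} is injective on traceless matrices for all $\re z\ge0$ and all $\lambda$.

Suppose not. Then there are $g_n\to0$, points $\lambda_n$, numbers $z_n$ with $\re z_n\ge0$, and traceless null vectors $X_n$ of unit norm. The $z_n$ are bounded. Along a subsequence, $\lambda_n\to\lambda$, $X_n\to X$ and $z_n\to-i\omega$, where $[H(\lambda),X]=\omega X$ and $\omega$ is real.

Let $\rho^{\rm eq}$ be the Gibbs state of $H$, and use the inner product $(X,X')=\Tr[X^\dagger X'(\rho^{\rm eq})^{-1}]$. The operator $H^L-H^R$ is self-adjoint for it. Pairing the $n$th equation with $X_n$ in the inner product at $\lambda_n$ gives $\re(X_n,R(z_n)X_n)\ge0$. In the limit, $\re(X,R_0(-i\omega)X)\ge0$.

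By Eq.~\eqref{Born}, $R_0(-i\omega)X$ is the Redfield generator applied to $X$. Its component at Bohr frequency $\omega$ is $\mathcal LX$, where $\mathcal L$ is the Davies generator~\cite{Davies} including the Lamb shift. This generator has rates $\gamma_\alpha(\omega')$ and jump operators $L_{\omega',\alpha}$ with $\sum_{\omega'}L_{\omega',\alpha}=A_\alpha$, and it annihilates $\rho^{\rm eq}$. Its Heisenberg adjoint satisfies the identity~\cite{Lindblad}
\begin{equation}
\mathcal L^*(Y^\dagger Y)-\mathcal L^*(Y^\dagger)Y-Y^\dagger\mathcal L^*(Y)=\sum_{\omega',\alpha}\gamma_\alpha(\omega')\,[L_{\omega',\alpha},Y]^\dagger[L_{\omega',\alpha},Y].
\end{equation}
Put $X=Y\rho^{\rm eq}$ and take the expectation in $\rho^{\rm eq}$. The left side becomes $-2\re(X,\mathcal LX)\le0$, while every term on the right is nonnegative. Hence $Y$ commutes with every jump operator, and so with every $A_\alpha$.

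Since $[H,Y]=\omega Y$, the matrix $Y^\dagger Y$ commutes with $H$ as well as with every $A_\alpha$. By assumption (ii) it is a multiple of the identity, and it is nonzero. Thus $Y$ is invertible and $Y^{-1}HY=H+\omega$, which forces $\omega=0$. Then $Y$ itself is a multiple of the identity, contradicting $\Tr X=0$. This proves the claim.

For fixed $g$ and $\lambda$, the inverse of the operator~\eqref{schur} on traceless matrices is continuous on $\re z\ge0$ and tends to zero at infinity. The resolvent of $G$ on $\mathcal X_0$ is therefore bounded on that half-plane. The Gearhart--Pr\"uss theorem (Ref.~\cite{EN}, Theorem V.1.11) states that a strongly continuous semigroup on a Hilbert space with this property decays exponentially in norm. Such a decay bound is stable under small bounded perturbations, so compactness makes it uniform in $\lambda$. $\square$

\end{document}
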